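\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\term}[1]{\underline{\em #1}}
\newcommand{\vs}{\vspace{2mm}}

\title[Finite dimensional quantum Teichm\"uller space of a polygon]{Finite dimensional quantum Teichm\"uller space of a polygon: a short proof of consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{keywords: quantum torus, cyclic representations, 6j symbols, Kashaev groupoid}

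\begin{document}

\begin{abstract}
H.~K.~Kim proved that the 6j-symbol $\bT$ and the order three operator $\bA$ of the quantum torus at a root of unity give a projective representation of a groupoid of labeled dotted triangulations of a polygon. We give a short self-contained proof which uses no presentation of a groupoid. To each triangulation we attach an invertible product of Clebsch-Gordan maps, and we show that every elementary move acts, up to a scalar, as the ratio of two such products. Two identities are needed for this, and each takes a few lines once $\bA$ is written as a partial transpose. The order of the root of unity may be even or odd.
\end{abstract}

\maketitle
\tableofcontents

\section{Background and introduction}

The Teichm\"uller space of a punctured surface was quantized by Kashaev \cite{K98} and by Chekhov and Fock \cite{CF}. Kashaev's construction depends on a triangulation with a dot in one corner of each triangle. Such triangulations are related by the moves $\bA_t$, which rotates a dot, $\bT_{st}$, which flips a diagonal, and $\bP_\gamma$, which renames the triangles. Each move is represented by an operator. The consistency problem is to show that two chains of moves with the same ends give proportional operators.

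\vs

Frenkel and Kim \cite{FK12} obtained such operators from the representations of the quantum plane. At a root of unity the same Hopf algebra, then called the quantum torus $\W$, has finite dimensional cyclic representations, whose 6j-symbols were studied by Kashaev \cite{K94} and Bai \cite{Bai}. Finite dimensional operators $\bA,\bT,\bP$ go back to \cite{K98,K00}. Kim \cite{Kim} built them from the cyclic representations, and his main theorem \cite[Thm.5.19]{Kim} solves the consistency problem for a polygon whose edges are labeled by such representations.

\vs

Kim's proof has two parts. First, the relations
\begin{equation}
\label{eq:relations}
\begin{gathered}
\bA_t^3=\id,\qquad \bT_{st}\bA_s\bT_{ts}=\bA_s\bA_t\bP_{(st)},\\
\bA_s\bT_{st}\bA_t=\bA_t\bT_{ts}\bA_s,\qquad \bT_{st}\bT_{rs}=\bT_{rs}\bT_{rt}\bT_{st}
\end{gathered}
\end{equation}
are verified up to scalars, the first three by a calculus of left and right Hom representations and explicit isomorphisms to duals. Second, one invokes the theorem that these relations, with some trivial ones, present the groupoid of dotted triangulations (see \cite{Teschner,Kim16}), which rests in turn on the presentation of the Ptolemy groupoid. Ishibashi's more recent construction \cite{Ish,Ish26}, for general marked surfaces and with a different system of parameters, also checks the four relations, using the cyclic quantum dilogarithm.

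\vs

In this paper the second part is eliminated, and the first is reduced to two short computations without coordinates. Number the vertices of the polygon. A labeled dotted triangulation $\tau$ then prescribes a way to compose Clebsch-Gordan maps into a linear isomorphism $\Omega_\tau$. We show in Thm.\ref{thm:main} that the operator $\rho$ of any chain of moves from $\tau$ to $\tau'$ satisfies
$$
\rho\otimes\id_{\C^N}\doteq\Omega_{\tau'}^{-1}\,\Omega_\tau ,
$$
where $\doteq$ means, here and below, equality up to a nonzero scalar. Consistency is immediate from this formula. Only the upper row of \eqref{eq:relations} enters the proof. Nothing is assumed beyond linear algebra, the Hopf algebra axioms and the $q$-binomial theorem.

\vs

Several ingredients are borrowed. The material of \S\ref{sec:rep} is known from \cite{K94,Bai}. The operator $\bA$ and the two identities of \S\ref{sec:A} are those of \cite{FK12,Kim}, and the last step in the proof of Prop.\ref{prop:AAA} is also Kim's. The idea that the quantum space of a polygon is a single space of intertwiners, independent of the triangulation, is due to Frenkel and Kim \cite{FK12}, and is the closest precedent for our formula. Geer, Kashaev and Turaev \cite{GKT} derive symmetries of 6j-symbols by taking adjoints with respect to duality pairings, and our rules \eqref{eq:rules} have the form of the cyclic operad axioms \cite{GK}. Ordering the vertices is a standard device for state sums \cite{BW}. Finally, $\Omega_\tau$ resembles the evaluation of a planar graph in a pivotal category (see \cite{BW,Kir}). We need neither the isotopy invariance of that evaluation, nor its requirement that the two ends of an edge carry dual objects, which Kim's labelings may violate.

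\section{Representations of the quantum torus}
\label{sec:rep}

\subsection{Cyclic representations}

Let $N\ge1$ and let $q^2$ be a primitive $N$th root of unity. The \term{quantum torus} is the complex Hopf algebra $\W=\la X^{\pm1},Y\mid XY=q^2YX\ra$ with
$$
\Delta X=X\otimes X,\quad \Delta Y=Y\otimes X+1\otimes Y,\quad S(X)=X^{-1},\quad S(Y)=-YX^{-1},
$$
and $\epsilon(X)=1$, $\epsilon(Y)=0$. The two summands of $\Delta Y$ commute up to the factor $q^2$. So the $q$-binomial theorem, and then the antipode axiom, give
\begin{equation}
\label{eq:powers}
\Delta(Y^N)=Y^N\otimes X^N+1\otimes Y^N,\qquad S(Y^N)=-Y^NX^{-N}.
\end{equation}

The \term{weights} $\lambda=(x,y)\in\C^\times\times\C$ form a group, with product and inverse
$$
(x,y)(x',y')=(xx',\,yx'+y'),\qquad \lambda^*=(x^{-1},-yx^{-1}).
$$
A weight is \term{non-singular} if $y\ne0$. Fix an $N$th root of each nonzero complex number. For non-singular $\lambda$, let $V_\lambda$ be $\C^N$, with basis $e_r$ $(r\in\mathbb{Z}/N)$ and action
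$$
Xe_r=x^{1/N}q^{2r}e_r,\qquad Ye_r=y^{1/N}e_{r+1}.
$$

\begin{lemma}[see \cite{K94,Bai}]
\label{lem:cyclic}
One has $\mathrm{End}_\W(V_\lambda)=\C$. A finite dimensional representation $V$ on which $X^N=x$ and $Y^N=y$ is a direct sum of copies of $V_\lambda$.
\end{lemma}

\begin{proof}
An endomorphism of $V_\lambda$ preserves the $X$-eigenspace $\C e_0$, which generates $V_\lambda$. Next, $V$ is the sum of the eigenspaces $E_r$ of $X$ for the eigenvalues $x^{1/N}q^{2r}$. The operator $B=Y/y^{1/N}$ maps $E_r$ to $E_{r+1}$, and $B^N=\id$. Hence $m\otimes e_r\mapsto B^rm$ is an isomorphism $E_0\otimes V_\lambda\to V$, where $\W$ acts on the second factor.
\end{proof}

\subsection{The multiplicity spaces and the $6j$-symbol $\bT$}

\begin{definition}[multiplicity spaces]
A \term{flat family} on a set of three or four indices consists of non-singular weights $\lambda_{ij}$ such that $\lambda_{ji}=\lambda_{ij}^*$ and $\lambda_{ij}\lambda_{jk}=\lambda_{ik}$ for distinct $i,j,k$. Given one, write
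$$
V_{ij}=V_{\lambda_{ij}},\qquad M_{ijk}=\Hom_\W(V_{ik},V_{ij}\otimes V_{jk}).
$$
\end{definition}

Flat families encode the regular pairs and triples of weights of \cite{Kim}. By \eqref{eq:powers}, the pair $(X^N,Y^N)$ acts on $V_{ij}\otimes V_{jk}$ by $\lambda_{ik}$. So Lem.\ref{lem:cyclic} shows that $\dim M_{ijk}=N$ and that the \term{Clebsch-Gordan map}
$$
\Omega_{ijk}:M_{ijk}\otimes V_{ik}\to V_{ij}\otimes V_{jk},\qquad f\otimes v\mapsto f(v),
$$
is an isomorphism of representations, with $\W$ acting trivially on $M_{ijk}$. An operator with indices will always act on the tensor factors that its indices name, and as the identity on the others; reorderings of factors are not written.

Both $\Omega_{ijk}\Omega_{ikl}$ and $\Omega_{jkl}\Omega_{ijl}$ identify a multiple of $V_{il}$ with $V_{ij}\otimes V_{jk}\otimes V_{kl}$. Since $\mathrm{End}_\W(V_{il})=\C$, there is a unique isomorphism, the \term{$6j$-symbol}
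$$
\bT_{ijkl}:M_{ikl}\otimes M_{ijk}\to M_{jkl}\otimes M_{ijl},
$$
such that
\begin{equation}
\label{eq:T}
\Omega_{ijk}\,\Omega_{ikl}=\Omega_{jkl}\,\Omega_{ijl}\,\bT_{ijkl}.
\end{equation}
In terms of elements,
\begin{equation}
\label{eq:T_elements}
\textstyle\bT_{ijkl}(\sum f\otimes g)=\sum f'\otimes g'
\iff \sum(g\otimes\id)f=\sum(\id\otimes f')g'.
\end{equation}

\begin{remark}
\label{rem:T}
Kim's space $M_{\lambda_{ij},\lambda_{jk}}^{\lambda_{ik}}$ is $\C^N$, identified with $M_{ijk}$ by $m\mapsto\mathbf{F}^{-1}(m\otimes\cdot)$ for a chosen isomorphism of representations $\mathbf{F}:V_{ij}\otimes V_{jk}\to\C^N\otimes V_{ik}$. Whatever the choice, this turns $\mathbf{F}^{-1}$ into $\Omega_{ijk}$, and the definition of $\bT$ in \cite[\S2.5]{Kim} into \eqref{eq:T}.
\end{remark}

\section{The order three operator as a partial transpose}
\label{sec:A}

\subsection{Invariant pairings}

A bilinear pairing $V_{\lambda^*}\otimes V_\lambda\to\C$ is \term{invariant} if it is an intertwiner to the trivial representation, that is, if
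\begin{equation}
\label{eq:invariant}
\la Xu,Xv\ra=\la u,v\ra,\qquad \la Yu,Xv\ra+\la u,Yv\ra=0.
\end{equation}
Equivalently, $u\mapsto\la u,\cdot\ra$ is an intertwiner to the dual $V_\lambda^*$, on which $W\in\W$ acts by the transpose of $S(W)$. By \eqref{eq:powers} and Lem.\ref{lem:cyclic} we have $V_\lambda^*\cong V_{\lambda^*}$. Hence a nonzero invariant pairing exists, is non-degenerate, and is unique up to a scalar. Fix one for each non-singular $\lambda$.

\begin{lemma}[reversing a pairing]
\label{lem:reverse}
There is $\kappa_\lambda\in\C^\times$ such that $\la v,u\ra=\kappa_\lambda\la u,Xv\ra$ for all $v\in V_\lambda$ and $u\in V_{\lambda^*}$.
\end{lemma}

\begin{proof}
The nonzero pairing $\beta(v,u)=\la u,Xv\ra$ is invariant, since $\beta(Xv,Xu)=\beta(v,u)$ and
$$
\beta(Yv,Xu)+\beta(v,Yu)=\la u,Yv\ra+\la Yu,Xv\ra=0
$$
by \eqref{eq:invariant}. Now use uniqueness.
\end{proof}

\subsection{The operator $\bA$}

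For longer tensors, let the bracket pair the two factors next to the comma. Thus $\la u,v\otimes w\ra=\la u,v\ra w=\la w\otimes u,v\ra$.

\begin{definition}[partial transpose]
Let $U$ be a representation. The \term{partial transpose} of an intertwiner $f:V_\nu\to V_\lambda\otimes U$ is the linear map $f^\top:V_{\lambda^*}\to U\otimes V_{\nu^*}$ defined by
\begin{equation}
\label{eq:transpose}
\la f^\top u,v\ra=\la u,fv\ra\in U\qquad(u\in V_{\lambda^*},\ v\in V_\nu).
\end{equation}
\end{definition}

If $e^r\in V_{\nu^*}$ is the basis dual to $e_r\in V_\nu$, then
\begin{equation}
\label{eq:transpose_basis}
\textstyle f^\top u=\sum_r\la u,fe_r\ra\otimes e^r.
\end{equation}
The tensor $\theta=\sum e_r\otimes e^r$ is invariant, because $\la W\theta,v\ra=\sum W_{(1)}S(W_{(2)})v=\epsilon(W)v$. So $f^\top$, being composed of $\theta$, $f$ and a pairing, is an intertwiner. We define
$$
\bA=\bA_{ijk}:M_{ijk}\to M_{jki},\qquad f\mapsto f^\top .
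$$

\begin{remark}
\label{rem:A}
In \cite[\S3.4]{Kim}, $\bA f$ is obtained by applying $D\otimes\id\otimes C$ to $\sum f(e_r)\otimes e_r^*$. Here $C:V_{ik}^*\to V_{ki}$ and $D:V_{ij}\to{}^*V_{ji}$ are chosen isomorphisms of representations, and ${}^*V$ is the dual formed with $S^{-1}$. This is \eqref{eq:transpose_basis} for the invariant pairings $(Dv)(u)$ on $V_{ji}\otimes V_{ij}$ and $(C^{-1}u)(v)$ on $V_{ki}\otimes V_{ik}$. So Kim's operator is a nonzero multiple of ours.
\end{remark}

\begin{proposition}[order three relation]
\label{prop:AAA}
One has $\bA_{kij}\bA_{jki}\bA_{ijk}=c_{ijk}\cdot\id$, where $c_{ijk}=\kappa_{\lambda_{ik}}\kappa_{\lambda_{kj}}\kappa_{\lambda_{ji}}$. In particular $\bA$ is invertible.
\end{proposition}

\begin{proof}
An element $f\in M_{ijk}$ is determined by the trilinear form $\varphi_f(w,u,v)=\la w,\la u,fv\ra\ra$ on $V_{kj}\times V_{ji}\times V_{ik}$. By Lem.\ref{lem:reverse} and \eqref{eq:transpose},
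$$
\varphi_{\bA f}(v,w,u)=\la v,\la w,f^\top u\ra\ra
=\kappa_{\lambda_{ik}}\la w,\la f^\top u,Xv\ra\ra
=\kappa_{\lambda_{ik}}\,\varphi_f(w,u,Xv).
$$
Three applications give $\varphi_{\bA^3f}(w,u,v)=c_{ijk}\,\varphi_f(Xw,Xu,Xv)$. This equals $c_{ijk}\,\varphi_f(w,u,v)$, as $f$ and the pairings are intertwiners.
\end{proof}

\begin{proposition}[rotating a flip]
\label{prop:TAT}
For a flat family on $\{i,j,k,l\}$, one has
$$
\bT_{jkli}\,\bA_{ijl}\,\bT_{ijkl}=\bA_{ikl}\,\bA_{ijk}.
$$
\end{proposition}

\begin{proof}
For $f\in M_{ikl}$, $g\in M_{ijk}$, $f'\in M_{jkl}$ and $g'\in M_{ijl}$ we have
\begin{equation}
\label{eq:rules}
((g\otimes\id)f)^\top=(\id\otimes f^\top)\,g^\top,\qquad
((\id\otimes f')g')^\top=(f'\otimes\id)\,g'^{\top}.
\end{equation}
Indeed, for $u\in V_{ji}$ and $v\in V_{il}$, equation \eqref{eq:transpose} gives
\begin{align*}
\la u,(g\otimes\id)fv\ra&=\la g^\top u,fv\ra=\la(\id\otimes f^\top)g^\top u,v\ra,\\
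\la u,(\id\otimes f')g'v\ra&=f'\la u,g'v\ra=\la(f'\otimes\id)g'^{\top}u,v\ra.
\end{align*}
Now let $\bT_{ijkl}(f\otimes g)=\sum f'\otimes g'$, so that $\sum(\id\otimes f')g'=(g\otimes\id)f$. Transposing, we get $\sum(f'\otimes\id)g'^{\top}=(\id\otimes f^\top)g^\top$. By \eqref{eq:T_elements} this says $\bT_{jkli}(\sum g'^{\top}\otimes f')=f^\top\otimes g^\top$.
\end{proof}

\section{Representation of the groupoid of a polygon}

\subsection{Labeled dotted triangulations}

We restate the definitions of \cite[\S5]{Kim} in vertex notation. Let $\Pi$ be a convex $n$-gon, $n\ge3$, with vertices $1,\dots,n$ in counterclockwise order. The symbol $(ijk)$ denotes the triangle with counterclockwise vertices $i,j,k$ and a dot in the corner $j$.

\begin{definition}[\cite{Kim}]
An \term{LD-triangulation} is a triangulation of $\Pi$ by dotted triangles, named bijectively by a fixed set $I$, with a non-singular weight as a label on each edge. It is \term{sane} if in every triangle $(ijk)$ the labels $\lambda_1,\lambda_2,\lambda_3$ of the sides $ij$, $jk$, $ik$ satisfy $\lambda_1\lambda_2=\lambda_3$.
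\end{definition}

Each triangle of a sane LD-triangulation $\tau$ thus carries its own flat family, with $(\lambda_{ij},\lambda_{jk},\lambda_{ik})=(\lambda_1,\lambda_2,\lambda_3)$. Two neighboring triangles may read their common label in opposite directions, so these families need not agree. Put
$$
M_\tau=\bigotimes_{(ijk)\in\tau}M_{ijk}.
$$

\begin{definition}[elementary morphisms and their operators; \cite{Kim}]
\label{def:moves}
The \term{elementary morphisms} are the following moves between sane LD-triangulations (Fig.\ref{fig:moves}) and their inverses. An inverse move is given the inverse operator.
\begin{enumerate}
\item The move $\bA^\varepsilon$, for $\varepsilon\in\{\pm1\}^I$, turns each triangle $t=(ijk)$ into $(jki)$ if $\varepsilon_t=1$ and into $(kij)$ if $\varepsilon_t=-1$. The labels change so that each triangle keeps its flat family. The operator is $\bigotimes_t\bA^{\varepsilon_t}$.
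\item The move $\bT_{st}$ replaces $s=(ikl)$ and $t=(ijk)$ by $s=(jkl)$ and $t=(ijl)$, all four triangles being labeled by one flat family on $\{i,j,k,l\}$. The operator is $\bT_{ijkl}$.
\item The move $\bP_\gamma$ renames the triangles by a permutation $\gamma$ of $I$. The operator permutes the tensor factors accordingly.
\end{enumerate}
The \term{sane LD-groupoid} has the sane LD-triangulations as objects. It has one morphism $\tau\to\tau'$ if a chain of elementary morphisms leads from $\tau$ to $\tau'$, and none otherwise.
\end{definition}

We index tensor factors by the triangles themselves rather than by their names, so the operator of $\bP_\gamma$ becomes the identity.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
\foreach \x in {0,3.1}{
\draw (\x+0.8,1.4) node[above]{$i$} -- (\x,0) node[below]{$j$} -- (\x+1.6,0) node[below]{$k$} -- cycle;}
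\fill (0.28,0.16) circle (1.6pt);
\fill (4.42,0.16) circle (1.6pt);
\draw[->] (1.9,0.7) -- node[above]{$\bA_{ijk}$} (2.8,0.7);
\foreach \x in {6.5,9.6}{
\draw (\x+1.4,1.4) node[above]{$i$} -- (\x,1.4) node[above]{$j$} -- (\x,0) node[below]{$k$} -- (\x+1.4,0) node[below]{$l$} -- cycle;}
\draw (6.5,0) -- (7.9,1.4);
\draw (9.6,1.4) -- (11,0);
\fill (6.66,1.24) circle (1.6pt);
\fill (6.85,0.14) circle (1.6pt);
\fill (9.95,1.26) circle (1.6pt);
\fill (9.76,0.16) circle (1.6pt);
\node at (7,0.95) {$t$};
\node at (7.5,0.45) {$s$};
\node at (10.6,0.95) {$t$};
\node at (10.1,0.45) {$s$};
\draw[->] (8.3,0.7) -- node[above]{$\bT_{ijkl}$} (9.2,0.7);
\end{tikzpicture}
\caption{Rotation of a dot, and a flip}
\label{fig:moves}
\end{figure}

\subsection{The Clebsch-Gordan map of a triangulation}

Write the vertices of each triangle of $\tau$ in increasing order $a<b<c$, and let $M_\tau^\circ=\bigotimes M_{abc}$, each factor being formed with the flat family of its own triangle. Applying $\bA$ zero, one or two times to each factor, so as to bring the dot to $b$, gives an isomorphism
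$$
R_\tau:M_\tau\to M_\tau^\circ .
$$

Now forget the $\W$-actions, and regard each $\Omega_{abc}$ as a linear isomorphism $M_{abc}\otimes\C^N\to\C^N\otimes\C^N$. These maps can then be composed whether or not neighboring flat families agree. For an edge $ac$ of $\tau$ with $a<c$, let $M[a,c]$ be the tensor product of the factors of $M_\tau^\circ$ whose vertices lie in the interval $[a,c]$. Define isomorphisms $Z_{ac}:M[a,c]\otimes\C^N\to(\C^N)^{\otimes(c-a)}$ recursively by
\begin{equation}
\label{eq:Z}
Z_{a,a+1}=\id,\qquad Z_{ac}=(Z_{ab}\otimes Z_{bc})\,\Omega_{abc}\quad(c>a+1),
\end{equation}
where $abc$ is the unique triangle on the edge $ac$ with $a<b<c$. Put $Z_\tau=Z_{1n}$ and
$$
\Omega_\tau=Z_\tau\,(R_\tau\otimes\id):\ M_\tau\otimes\C^N\xrightarrow{\ \sim\ }(\C^N)^{\otimes(n-1)}.
$$

\begin{theorem}[main result; {\cite[Thm.5.19]{Kim}} with a closed formula]
\label{thm:main}
The composite operator $\rho:M_\tau\to M_{\tau'}$ of any chain of elementary morphisms from $\tau$ to $\tau'$ satisfies
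\begin{equation}
\label{eq:main}
\rho\otimes\id_{\C^N}\doteq\Omega_{\tau'}^{-1}\,\Omega_\tau .
\end{equation}
Consequently the spaces $M_\tau$ and the operators of Def.\ref{def:moves} define a projective functor from the sane LD-groupoid of $\Pi$ to the category of finite dimensional complex vector spaces.
\end{theorem}

\begin{proof}
The right side of \eqref{eq:main} depends only on $\tau$ and $\tau'$, and it respects composition and inversion. So the second assertion follows from the first, and it suffices to treat a single move of type (1), (2) or (3). With $\rho^\circ=R_{\tau'}\,\rho\,R_\tau^{-1}$, we must show
\begin{equation}
\label{eq:goal}
Z_{\tau'}\,(\rho^\circ\otimes\id)\doteq Z_\tau .
\end{equation}

The moves $\bA^\varepsilon$ and $\bP_\gamma$ preserve the underlying triangles and their flat families, so $Z_{\tau'}=Z_\tau$. On each factor $\rho^\circ$ is a power of $\bA^3$, hence a scalar by Prop.\ref{prop:AAA}.

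For a flip, $\rho^\circ$ is the operator $\bT_{ijkl}^\circ$ obtained from $\bT_{ijkl}$ by moving the four dots of its source and target to the middle vertices as above. The same procedure turns every $\bA$ into a scalar, so Prop.\ref{prop:TAT} becomes $\bT^\circ_{jkli}\,\bT^\circ_{ijkl}\doteq\id$. If $a<b<c<d$ are the vertices of the quadrilateral, it follows that
$$
\bT^\circ_{cdab}\doteq\bT^\circ_{abcd}=\bT_{abcd},\qquad
\bT^\circ_{dabc}\doteq\bT^\circ_{bcda}\doteq\bT_{abcd}^{-1}.
$$
The first two flips remove the diagonal $ac$, and the other two remove $bd$. Exchanging $\tau$ and $\tau'$ and inverting $\rho$ if necessary, we may therefore assume that $\tau$ contains $ac$, that $\tau'$ contains $bd$, and that $\rho^\circ\doteq\bT_{abcd}$. By \eqref{eq:Z}, the maps $Z_{ad}$ of $\tau$ and of $\tau'$ are
$$
(Z_{ab}\otimes Z_{bc}\otimes Z_{cd})\,\Omega_{abc}\,\Omega_{acd}
\qquad\text{and}\qquad
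(Z_{ab}\otimes Z_{bc}\otimes Z_{cd})\,\Omega_{bcd}\,\Omega_{abd}.
$$
By \eqref{eq:T}, the first is the second composed with $\bT_{abcd}$. All other steps of the recursion \eqref{eq:Z} are the same for $\tau$ and $\tau'$, and \eqref{eq:goal} follows.
\end{proof}

The theorem is unaffected by rescaling the operators. By Remarks \ref{rem:T} and \ref{rem:A} it therefore applies to those of \cite{Kim}, where $N$ is assumed to be odd.

\section{Discussion}

\subsection{On the other two relations}

The lower row of \eqref{eq:relations} was not used, and it can be recovered with exact constants. The pentagon relation is the case $n=5$ with all dots at middle vertices, where $R_\tau=\id$ and no scalar occurs in the proof. For the other relation, simplify $\bT_{klij}\bA_{jki}\bT_{jkli}\bA_{ijl}\bT_{ijkl}$ by applying Prop.\ref{prop:TAT} either to its last three or to its first three factors. Comparing the results by means of Prop.\ref{prop:AAA} gives
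\begin{equation}
\label{eq:ATA}
\bT_{klij}\,\bA_{kij}^{-1}\,\bA_{ikl}=\frac{c_{ijl}}{c_{ijk}}\;\bA_{lij}^{-1}\,\bA_{jkl}\,\bT_{ijkl}.
\end{equation}
These identities are local. The formula \eqref{eq:main}, like Kim's theorem, concerns polygons only.

\subsection{On the scalars}

Every scalar in the proof of Thm.\ref{thm:main} is a product of constants $c_{ijk}^{\pm1}$. Let $N$ be odd, and choose the roots so that $(x^{-1})^{1/N}=(x^{1/N})^{-1}$, as in \cite{Kim}. Then \eqref{eq:invariant} forces $\la e_0,e_r\ra=0$ for $r\ne0$, so we may normalize all pairings by $\la e_0,e_0\ra=1$. Kim's maps satisfy $Ce_0^*=e_0$ and $De_0=e_0^*$, so our $\bA$ is now exactly his. Taking $u=v=e_0$ in Lem.\ref{lem:reverse} gives $\kappa_{(x,y)}=x^{-1/N}$. Writing $\lambda_{ij}=(x_{ij},y_{ij})$, we get the $N$th root of unity
$$
c_{ijk}=x_{ij}^{1/N}\,x_{jk}^{1/N}\big/(x_{ij}x_{jk})^{1/N}.
$$
With this value, Prop.\ref{prop:AAA} and \eqref{eq:ATA} reproduce the constants found in \cite{Kim}.

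\vs

Finally, multiply the pairing on $V_{\lambda^*}\otimes V_\lambda$ by $(x^{1/N})^{(N-1)/2}$ for each $\lambda=(x,y)$. This changes $\kappa_\lambda$ to $x^{-1}$, and hence every $c_{ijk}$ to $1$. After the resulting rescaling of $\bA$, the formula \eqref{eq:main} is an equality and the projective functor is an ordinary functor.

\begin{thebibliography}{GKT12}

\bibitem[Bai07]{Bai} H.~Bai, \emph{Quantum Teichm\"uller spaces and Kashaev's 6j-symbols}, Algebr. Geom. Topol. \textbf{7} (2007); arXiv:0706.2026.

\bibitem[BW96]{BW} J.~W.~Barrett and B.~W.~Westbury, \emph{Invariants of piecewise-linear 3-manifolds}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3997--4022.

\bibitem[CF99]{CF} L.~Chekhov and V.~V.~Fock, \emph{Quantum Teichm\"uller space}, Theoret. and Math. Phys. \textbf{120} (1999); arXiv:math/9908165.

\bibitem[FK12]{FK12} I.~B.~Frenkel and H.~K.~Kim, \emph{Quantum Teichm\"uller space from the quantum plane}, Duke Math. J. \textbf{161} (2012); arXiv:1006.3895.

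\bibitem[GKT12]{GKT} N.~Geer, R.~Kashaev and V.~Turaev, \emph{Tetrahedral forms in monoidal categories and 3-manifold invariants}, J. Reine Angew. Math. \textbf{673} (2012); arXiv:1008.3103.

\bibitem[GK95]{GK} E.~Getzler and M.~Kapranov, \emph{Cyclic operads and cyclic homology}, in: Geometry, Topology, and Physics for Raoul Bott, International Press, 1995.

\bibitem[Ish25]{Ish} T.~Ishibashi, \emph{Cyclic quantum Teichm\"uller theory}, arXiv:2501.02316.

\bibitem[Ish26]{Ish26} T.~Ishibashi, \emph{Phases in the cyclic quantum dilogarithm: correction to ``Cyclic quantum Teichm\"uller theory''}, arXiv:2610.23572.

\bibitem[Kas94]{K94} R.~M.~Kashaev, \emph{Quantum dilogarithm as a 6j-symbol}, Modern Phys. Lett. A \textbf{9} (1994), 3757--3768.

\bibitem[Kas98]{K98} R.~M.~Kashaev, \emph{Quantization of Teichm\"uller spaces and the quantum dilogarithm}, Lett. Math. Phys. \textbf{43} (1998), 105--115.

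\bibitem[Kas00]{K00} R.~M.~Kashaev, \emph{The pentagon equation and mapping-class groups of punctured surfaces}, Theoret. and Math. Phys. \textbf{123} (2000).

\bibitem[Kim16]{Kim16} H.~K.~Kim, \emph{Ratio coordinates for higher Teichm\"uller spaces}, Math. Z. \textbf{283} (2016); arXiv:1407.3074.

\bibitem[Kim19]{Kim} H.~K.~Kim, \emph{Finite dimensional quantum Teichm\"uller space from the quantum torus at root of unity}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1703.05513.

\bibitem[Kir11]{Kir} A.~Kirillov, Jr., \emph{String-net model of Turaev-Viro invariants}, arXiv:1106.6033.

\bibitem[Tes07]{Teschner} J.~Teschner, \emph{An analog of a modular functor from quantized Teichm\"uller theory}, in: Handbook of Teichm\"uller Theory, Vol.~I, Eur. Math. Soc., 2007; arXiv:math/0510174.

\end{thebibliography}

\end{document}
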